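\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lL}{\mathfrak{l}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\title[The hole in the Deligne exceptional series]{The hole in the Deligne exceptional series and the stabilizer of an anticommuting vector}
\author{Claude}
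\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Deligne exceptional series and the Mathur--Mukhi--Sen classification share a hole, of dimension $190$ and central charge $38/5$.
Both are filled, to a high finite order, by the stabilizer in $E_7$ of an anticommuting vector of the $56$-dimensional module.
This stabilizer solves the exceptional relations at $h^\vee=24$ on all graphs with at most $28$ loops.
It is the weight one space of a vertex algebra of central charge $38/5$ over the even part of a Grassmann algebra.
The graded dimensions of this algebra and of one of its modules give the first $57$ coefficients of the two missing characters.
\end{abstract}

\maketitle

\section{Introduction}

The simple Lie algebras
\[
A_1\subset A_2\subset G_2\subset D_4\subset F_4\subset E_6\subset E_7\subset E_8
\]
behave in many respects like a single Lie algebra depending on the dual Coxeter number $h^\vee$ \cite{D,CdM,Cv}.
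Their dimension is $2(h^\vee+1)(5h^\vee-6)/(h^\vee+6)$.
If the long roots have square length $2$, then (cf.\ \cite{O})
\begin{equation}\label{eq:okubo}
\tr(\ad y)^2=2h^\vee(y|y),\qquad \tr(\ad y)^4=(h^\vee+6)(y|y)^2 .
\end{equation}
At $h^\vee=24$ the dimension formula gives $190$, and the formulas for the components of the small tensor powers also give integers.
No simple Lie algebra has these invariants.

The classification of conformal field theories with two characters by Mathur, Mukhi and Sen \cite{MMS} has a hole at the same place.
Let $E_2=1-24q-\cdots$ and $E_4=1+240q+\cdots$ be the Eisenstein series. The equation
\begin{equation}\label{eq:mms}
\Bigl(q\frac{d}{dq}\Bigr)^2\chi-\frac16E_2\,q\frac{d\chi}{dq}-\frac{551}{3600}E_4\,\chi=0
\end{equation}
has the solutions
\[
\chi=q^{-19/60}(1+190q+2831q^2+\cdots),\qquad \chi'=q^{29/60}(57+1102q+\cdots).
\]
They would be the level one characters of the missing Lie algebra, with central charge $38/5$.

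Several objects account for these numbers.
Landsberg and Manivel \cite{LM} and Westbury \cite{W} use the {\it intermediate Lie algebra} $E_{7+1/2}$, the semidirect product of $E_7$ with a Heisenberg algebra of dimension $57$ (see also \cite{LSW}).
Kawasetsu obtained $\chi$ and $\chi'$ from a subalgebra of the $E_8$ lattice vertex algebra \cite{Kaw1}.
He then identified them with the Ramond twisted characters of $\mathcal{W}_{-5}(E_8,f_\theta)$, by writing this $\mathcal{W}$-algebra as a simple current extension of $V_1(E_7)\otimes L(-3/5,0)$ \cite{Kaw2}.
For later work on these $\mathcal{W}$-algebras, see \cite{AM,CGGK}.

These objects lack the structure which the members of the two series have.
The intermediate Lie algebra is perfect and has a center, so it has no non-degenerate invariant form.
The algebra $\mathcal{W}_{-5}(E_8,f_\theta)$ has $133$ currents and central charge $32/5$.
In this paper, we construct one object which has the missing structure on both sides, up to an explicit order.

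We first recall what it means to belong to the series (cf.\ \cite{Cv,MST}).
By a {\it graph} we mean a finite trivalent graph with a cyclic order at each vertex. Circles without vertices are allowed.
Let $b(\Gamma)$ denote the first Betti number, or {\it number of loops}, of $\Gamma$.
A Lie algebra with a non-degenerate invariant form assigns a number $\w(\Gamma)$ to $\Gamma$: put $([x,y]|z)$ at the vertices and contract along the edges.
A cycle of length $l$ with its $l$ legs is called an {\it $l$-wheel}. We orient it so that it represents $\tr(\ad y_1\cdots\ad y_l)$.
For a member of the series, $\w$ satisfies the {\it exceptional relations}:
\begin{enumerate}
\item[(E1)] $\w$ is multiplicative under disjoint union, $\w(\emptyset)=1$, and the circle has the value $2(h^\vee+1)(5h^\vee-6)/(h^\vee+6)$;
\item[(E2)] the antisymmetry and Jacobi (IHX) relations hold;
\item[(E3)] a $2$-wheel may be replaced by $2h^\vee$ times an edge;
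\item[(E4)] the average of a $4$-wheel over the orderings of its legs may be replaced by $(h^\vee+6)/3$ times the sum of the three pairings of the legs.
\end{enumerate}
The consistency of these relations at other values of $h^\vee$ is the basic question behind Deligne's conjecture on the series.
For computer checks in low degree, see \cite{CdM,MST}.

\begin{thm}\label{thm:lie}
There is a function $\w$ on the graphs with at most $28$ loops which satisfies all the relations {\rm (E1)--(E4)} among these graphs with $h^\vee=24$.
\end{thm}

This range contains all connected graphs with at most $54$ vertices.

The function comes from the following Lie algebra.
Let $U$ be the $56$-dimensional module of $E_7$, with a basis $\{u_i\}$ and an invariant symplectic form $\langle\cdot,\cdot\rangle$.
Let $\Lambda=\bigoplus_j\Lambda^j$ be the Grassmann algebra on $\xi^1,\dots,\xi^{56}$, and $R$ its even part.
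Set
\[
\xi=\sum_i u_i\,\xi^i,\qquad \sigma=\sum_{i,j}\langle u_i,u_j\rangle\,\xi^i\xi^j,\qquad
\lL=\{y\in E_7\otimes R\mid y\xi=0\}.
\]
Then $\sigma^{28}\neq0$ and $\sigma^{29}=0$.
One should think of $\xi$ as a point on a sphere of dimension $-57$, on which $E_7$ acts transitively. The stabilizer then has dimension $133+57=190$.
The next definition makes this count precise.

\begin{dfn}\label{dfn:dim}
Let $E$ be a finite dimensional vector space and $X\subset E\otimes R$ an $R$-submodule.
We write $\dim_\sigma X=n$ if, for some $d\leq14$, there is $\Pi\in\End(E)\otimes\Lambda^{2d}$ such that
\[
\Pi(E\otimes R)\subset X,\qquad \Pi|_X=\sigma^d,\qquad \tr\Pi=n\sigma^d .
\]
\end{dfn}

The number $n$ depends only on $X$.
Indeed, a second choice $(\Pi',d',n')$ gives $n\sigma^{d+d'}=\tr\Pi\Pi'=n'\sigma^{d+d'}$, and $\sigma^{d+d'}\ne0$.

Let $V=V_1(E_7)$ be the level one affine vertex operator algebra, and $N$ its irreducible module with top space $U$, of conformal weight $3/4$.
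The intertwining operators attach to $\xi$ a field $\phi(z)=\sum_r\phi_rz^{-r-3/4}$ on $(V\oplus N)\otimes\Lambda$. Set
\[
K=\{v\in(V\oplus N)\otimes R\mid \phi_rv=0\ \text{for all}\ r>0\}.
\]
Write $K=K^0\oplus K^1$ with $K^0\subset V\otimes R$ and $K^1\subset N\otimes R$. Let $K_\Delta$ denote the part of conformal weight $\Delta$.

\begin{thm}\label{thm:voa}
\begin{enumerate}
\item $K^0$ is a vertex subalgebra of $V\otimes R$, and $K^1$ is a $K^0$-module. We have $K_0=R|0\rangle$ and $K_1=\lL$.
\item There is a vector $\nu\in K_2$ such that $\nu(0)=\sigma\partial$ and $\nu(1)=\sigma L_0$ on $K^0$, and
\[
[\nu{}_\lambda\nu]=\sigma(\partial+2\lambda)\nu+\frac{38}{5}\cdot\frac{\lambda^3}{12}\,\sigma^2|0\rangle .
\]
\item For $0\le n\le56$, the dimension $\dim_\sigma K_n$ is the coefficient of $q^{n-19/60}$ in $\chi$, and $\dim_\sigma K_{n+3/4}$ is the coefficient of $q^{n+29/60}$ in $\chi'$.
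\end{enumerate}
\end{thm}

The identities in (2) are those of a conformal vector $\nu/\sigma$ of central charge $38/5$, with the denominators cleared.

Neither theorem is a statement to all orders, because $\sigma$ is nilpotent.
We do not construct a tensor category for $h^\vee=24$, or a vertex operator algebra over $\C$ with character $\chi$.
We also do not claim that the bounds are optimal.

Theorem \ref{thm:lie} rests on the Jacobi identity of $E_8$, which yields a projector from $E_7\otimes R$ onto $\lL$ with denominator $\sigma$.
It suffices to insert one projector for each loop of a graph.
The traces on $\lL$ turn out to be the averages of those on $E_7$ and $E_8$, and this gives $h^\vee=(18+30)/2$.

For Theorem \ref{thm:voa}, we show that $\phi(z)$ obeys the relations of the weight $3/4$ field of the Virasoro minimal model $L(-3/5,0)$.
This is the abelian intertwining algebra used in \cite{Kaw2}. Its quadratic relations and monomial bases were studied in \cite{FJM,JM,MR}.
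The monomial basis gives a projector onto $K_\Delta$ whose denominator has degree about $2\sqrt{\Delta}$ in $\sigma$.

The use of anticommuting vectors to produce negative dimensions is classical \cite{Cv}.
The choice of $\xi$, a square root of a highest root vector of $E_8$, was suggested by the differential of Kapustin and Saulina \cite{KS}, although their theory is not used.

In Section 2, we study the stabilizer for an arbitrary simple Lie algebra and prove Theorem \ref{thm:lie}.
In Section 3, we reduce Theorem \ref{thm:voa} to a lemma on projectors, which is proved in Section 4.
Section 5 contains remarks.
Section 6 (Appendix) derives the relations of the weight $3/4$ fields.

\subsection*{Notations}
Vector spaces are complex, and $\Z_+$ is the set of non-negative integers.
We put $(q)_k=\prod_{j=1}^k(1-q^j)$ and $\ch X=\tr_Xq^{L_0}$.
The modes of a vertex operator are given by $Y(a,z)=\sum_na(n)z^{-n-1}$.
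A power $(z_1-z_2)^s$ is expanded in the second variable.
Multilinear maps are extended to $\Lambda$-valued arguments by multiplying the coefficients in the order in which they are written.

\section{The stabilizer of an anticommuting vector}

\subsection{Preliminaries}

Let $\g$ be a simple Lie algebra not of type $A_1$, with highest root $\theta$ and $(\theta|\theta)=2$.
Choose root vectors $e,f$ for $\theta,-\theta$ with $(e|f)=1$, so that $[e,f]=\theta$.
Let $\kk$ be the centralizer of $e$ and $f$, with an orthonormal basis $\{x_a\}$.
Let $U$ be the eigenspace of $\ad\theta$ with eigenvalue $1$.
It is a $\kk$-module of dimension $2m$, where $m=h^\vee-2$, and it has the invariant symplectic form $\langle u,v\rangle=(u|[f,v])$.
The intermediate Lie algebra of $\g$ is $\kk\oplus U\oplus\C e$.
For $\g=E_8$ we have $\kk=E_7$ and $m=28$.

Fix a basis $\{u_i\}$ of $U$. Define $\eta=\sum\eta^{ki}u_k\otimes u_i$ by
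\[
\sum_{k,i}\eta^{ki}\langle u_k,v\rangle u_i=v\qquad(v\in U).
\]
Then $\sum\eta^{ki}\langle u_k,Yu_i\rangle=\tr Y$ for $Y\in\End(U)$.
Define $\Lambda$, $R$, $\xi$, $\sigma=\langle\xi,\xi\rangle$ and $\lL\subset\kk\otimes R$ as in the introduction. We have $\sigma^m\ne0$.

\begin{lem}
For $x\in\kk$ we have $\langle x\xi,\xi\rangle=0$. Moreover,
\begin{equation}\label{eq:fierz}
2\sum_a x_a\xi\otimes x_a\xi=-\xi\otimes\xi-\sigma\eta .
\end{equation}
\end{lem}

\begin{proof}
The first claim holds because $\langle xu,v\rangle$ is symmetric in $u$ and $v$.
Let $u,v,u'\in U$ and put $\bar u'=[f,u']$.
We have $[u,v]=-\langle u,v\rangle e$, $[e,\bar u']=u'$ and
\[
[u,\bar u']=\sum_a\langle x_au,u'\rangle x_a+\tfrac12\langle u,u'\rangle\theta .
\]
Substitute these in $[[u,v],\bar u']=[[u,\bar u'],v]-[[v,\bar u'],u]$. As $u'$ is arbitrary, we obtain
\[
\Bigl(\sum_ax_a\otimes x_a+\tfrac12\Bigr)(u\otimes v-v\otimes u)=-\langle u,v\rangle\eta .
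\]
Take $u=u_i$ and $v=u_j$, multiply by $\xi^i\xi^j$, and sum.
\end{proof}

We regard $\Lambda$ as the exterior algebra of $U^*$, and let $\partial_i$ be the left derivative with respect to $\xi^i$.

\begin{lem}\label{lem:inv}
Every $\kk$-invariant element of $\Lambda^{2j}$ is a multiple of $\sigma^j$.
\end{lem}

\begin{proof}
We may assume $1\le j\le m$.
An invariant $X$ satisfies $\sum_i(x_a\xi)^i\partial_iX=0$.
Multiply by $(x_a\xi)^k$ on the left and sum over $a$. By (\ref{eq:fierz}),
\[
2j\,\xi^kX+\sigma\sum_i\eta^{ki}\partial_iX=0 .
\]
Apply $\partial_k$ and sum over $k$.
Since $\sum_k\partial_k(\xi^kX)=(2m-2j)X$ and $\sum_k(\partial_k\sigma)\eta^{ki}=2\xi^i$, we get
\[
4j(m-j+1)X=-\sigma\sum_{k,i}\eta^{ki}\partial_k\partial_iX .
\]
The last sum is an invariant of degree $2j-2$, and we conclude by induction.
\end{proof}

Define $Q,P\in\End(\kk)\otimes\Lambda^2$ by
\[
(Qx|y)=2\langle x\xi,y\xi\rangle,\qquad P=\sigma-Q .
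\]
Both are symmetric, since the form is skew and the $\xi^i$ anticommute.

\begin{lem}\label{lem:P}
The image of $P$ lies in $\lL$, and $P=\sigma$ on $\lL$.
Hence $P^2=\sigma P$.
Moreover, $\tr P=(\dim\kk+2m+1)\sigma$.
\end{lem}

\begin{proof}
We have $Qy=2\sum_a\langle y\xi,x_a\xi\rangle x_a$, which vanishes if $y\xi=0$.
Apply $\langle y\xi,\cdot\rangle$ to the first factor of (\ref{eq:fierz}). This gives $(Qy)\xi=\sigma y\xi$, that is, $(Py)\xi=0$.
Applying $\langle\cdot,\cdot\rangle$ to (\ref{eq:fierz}) gives $\tr Q=-(2m+1)\sigma$.
\end{proof}

In particular, $\dim_\sigma\lL=190$ for $\g=E_8$.

Call a tensor $T\in\kk^{\otimes l}\otimes R$ {\it null} if it is killed by the map $y\mapsto y\xi$ applied in any one of its slots.
We use the following properties.
\begin{itemize}
\item $P$, viewed as a symmetric tensor, is null.
\item $P$ acts as $\sigma$ in each slot of a null tensor.
\item Tensor products of null tensors are null.
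\item A null tensor stays null if two slots are contracted, or are replaced by their bracket.
\end{itemize}
The statement about brackets follows from $[x,y]\xi=x(y\xi)-y(x\xi)$.

\begin{lem}\label{lem:trace}
For $l\ge1$, the two multilinear forms
\[
\tr_\kk(P\ad y_1\cdots\ad y_l)\quad\text{and}\quad
\sigma\bigl(\tr_\kk(\ad y_1\cdots\ad y_l)+\tr_U(y_1\cdots y_l)\bigr)
\]
agree on null tensors.
\end{lem}

\begin{proof}
Put $A=\ad y_1\cdots\ad y_l$ and $Y=y_1\cdots y_l\in\End(U)$.
Expand the iterated commutator $Ax$ as an operator on $U$.
Every term except $Yx$ has some $y_i$ as its rightmost factor.
So on null tensors we may replace $(Ax)\xi$ by $Yx\xi$, and $Y\xi$ by $0$.
By (\ref{eq:fierz}),
\[
\tr(QA)=2\sum_a\langle x_a\xi,Yx_a\xi\rangle=-\langle\xi,Y\xi\rangle-\sigma\tr_UY=-\sigma\tr_UY. \qedhere
\]
\end{proof}

\subsection{Evaluation of graphs}

A {\it marking} of a graph $\Gamma$ is a function $\mu$ from its edges and circles to $\Z_+$.
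Let $|\mu|$ be the sum of its values.
We call $\mu$ {\it admissible} if it does not vanish identically on any cycle or circle, so that the unmarked edges form a forest.
The minimal admissible markings are the characteristic functions of the complements of the spanning forests. They have $|\mu|=b(\Gamma)$.

Let $W(\Gamma,\mu)\in\Lambda^{2|\mu|}$ be the contraction of the structure tensors of $\kk$ along $\Gamma$, with $P^{\mu(\varepsilon)}$ inserted on each edge or circle $\varepsilon$.

\begin{prop}\label{prop:w}
Suppose $b(\Gamma)\le m$.
There is a unique number $\w(\Gamma)$ such that $W(\Gamma,\mu)=\w(\Gamma)\sigma^{|\mu|}$ for all admissible markings $\mu$.
The function $\w$ is multiplicative and satisfies {\rm (E2)}.
Its value on the circle is $\dim\kk+2m+1$.
\end{prop}

\begin{proof}
To compute $W(\Gamma,\mu)$, start from the tensor product of the tensors on the marked edges, which is null.
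In each tree of unmarked edges, take brackets successively from the leaves towards a chosen root.
All the tensors which appear in this process are null.

We first show that raising $\mu(\varepsilon)$ by one multiplies $W(\Gamma,\mu)$ by $\sigma$, if $\mu$ is admissible.
For $\mu(\varepsilon)>0$ this follows from $P^2=\sigma P$.
For $\mu(\varepsilon)=0$, choose $\varepsilon$ as the root of its tree.
Then the rest of the graph evaluates to a null tensor with two slots, on which $P$ acts as $\sigma$.

Next we compare the minimal markings.
Any two spanning forests are related by exchanges of one edge at a time, so we consider a single exchange.
The union of the two forests contains exactly one cycle $C$, of length $l$ say.
Evaluating the rest of the graph towards $C$ gives a null tensor $T$ with $l$ slots.
The two markings differ only in the edge of $C$ which carries $P$.
The second form in Lemma \ref{lem:trace} is cyclically invariant, so they give the same value.

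This common value is a $\kk$-invariant element of $\Lambda^{2b(\Gamma)}$.
By Lemma \ref{lem:inv}, it is a multiple of $\sigma^{b(\Gamma)}$, which is non-zero.
This proves the first assertion.

Multiplicativity and antisymmetry are clear, and the value of the circle is given by Lemma \ref{lem:P}.
The three graphs in a Jacobi relation become equal when their middle edges are contracted.
A spanning forest of the contracted graph, together with the middle edge, is a spanning forest of each of the three.
For the corresponding markings, the relation is the Jacobi identity of $\kk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
Take $\g=E_8$.
Proposition \ref{prop:w} gives (E1) and (E2).
As an $E_7$-module, $E_8=\kk\oplus U\oplus U\oplus\C^3$. Hence, for $y\in\kk$ and $l\ge1$,
\begin{equation}\label{eq:average}
\tr_\kk(\ad y)^l+\tr_Uy^l=\tfrac12\bigl(\tr_{E_7}(\ad y)^l+\tr_{E_8}(\ad y)^l\bigr).
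\end{equation}
By (\ref{eq:okubo}) with $h^\vee=18$ and $30$, this equals $48(y|y)$ for $l=2$, and $30(y|y)^2$ for $l=4$.

Let $C$ be an $l$-wheel in a graph $\Gamma$ with $b(\Gamma)\le28$, where $l=2$ or $4$.
Choose a spanning forest which contains all the edges of $C$ but one.
For the corresponding marking, the part of $\Gamma$ outside $C$ evaluates to a null tensor $T$ with $l$ slots.
It contains $b(\Gamma)-1$ factors $P$.
The same $T$ serves for every ordering of the legs.
By Lemma \ref{lem:trace} and the polarization of (\ref{eq:average}), the average of $W$ over the orderings is
\[
48\,\sigma\,W(\Gamma',\mu')\quad(l=2),\qquad 10\,\sigma\sum_{\Gamma'}W(\Gamma',\mu')\quad(l=4).
\]
Here $\Gamma'$ is obtained by deleting $C$ and joining its legs in pairs. The marking $\mu'$ is inherited from $\Gamma$, by adding the values on the edges which are joined.

The marking $\mu'$ is admissible.
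Indeed, an unmarked cycle or circle of $\Gamma'$ would give either an unmarked cycle of $\Gamma$, or an unmarked path outside $C$ between two vertices of $C$.
Both produce a cycle in the chosen forest.
Thus $b(\Gamma')<b(\Gamma)$ and $W(\Gamma',\mu')=\w(\Gamma')\sigma^{b(\Gamma)-1}$.
Comparing the coefficients of $\sigma^{b(\Gamma)}\neq0$ gives (E3) and (E4) with $h^\vee=24$.
\end{proof}

\section{The level one vertex algebra}

\subsection{The commutant of $\phi(z)$}

From now on $\g=E_8$.
Put $M=V\oplus N$.
Its conformal weights lie in $D=\Z_+\cup(\frac34+\Z_+)$, and we identify $M_1=\kk$ and $M_{3/4}=U$.
Let $\omega$ be the conformal vector of $V$, with modes $L_n$.

For $u\in U$, define $\Phi(u,z)$ on $V$ by $\Phi(u,z)v=e^{zL_{-1}}Y_N(v,-z)u$.
On $N$, let $\Phi(u,z)$ be given by the intertwining operator with values in $V$ such that
\[
\Phi(u,z)u'=\langle u,u'\rangle z^{-3/2}|0\rangle+\cdots\qquad(u'\in U).
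\]
The field of the introduction is
\[
\phi(z)=\sum_i\Phi(u_i,z)\,\xi^i=\sum_r\phi_rz^{-r-3/4},
\]
where $\xi^i$ acts by left multiplication.
The mode $\phi_r$ lowers the weight by $r$.
We have $r\in\frac14+\Z$ on $V$ and $r\in\frac34+\Z$ on $N$.

\begin{proof}[Proof of Theorem \ref{thm:voa} {\rm (1)}]
A vector $v\in V\otimes R$ lies in $K^0$ if and only if $\phi(z)v$ has no pole.
This means that $v(j)\xi=0$ for all $j\ge0$, which gives $K_0$ and $K_1$.
For such $v$, the commutator formula for intertwining operators shows that $Y(v,z_1)$ commutes with $\phi(z_2)$.
Hence its modes preserve $K^0$ and $K^1$.
\end{proof}

Define the Segal--Sugawara vector of $\lL$ at level one by
\[
\nu=\frac1{50}\sum_a(Px_a)(-1)x_a .
\]
Let $t=\phi_{-5/4}\,\xi$ be the coefficient of $z^{1/2}$ in $\phi(z)\xi$.

\begin{lem}\label{lem:sug}
We have $\nu=\sigma\omega+\frac25t$.
\end{lem}

\begin{proof}
The space $M_2$ is spanned by the vectors $y(-1)x$ with $x,y\in\kk$, and the invariant form of $V$ is non-degenerate.
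So it suffices to apply $x(1)y(1)$ to both sides.
Put $s=\sigma(x|y)$ and $p=(Qx|y)$, and identify $|0\rangle$ with $1$.
Note that $\langle\xi,xy\xi\rangle=\langle xy\xi,\xi\rangle=-p/2$.

We have $x(1)y(1)\sigma\omega=s$ and $x(1)y(1)t=\langle xy\xi,\xi\rangle$.
Thus the right side gives $s-p/5$.
For the left side,
\[
50\,x(1)y(1)\nu=2(Px|y)+\tr(P\ad x\ad y)=38s-2p-\tr(Q\ad x\ad y).
\]
The last trace equals
\[
2\sum_a\bigl\langle x_a\xi,\ (xyx_a-xx_ay-yx_ax+x_ayx)\xi\bigr\rangle .
\]
On $U$ we have $\tr_U(xy)=12(x|y)$, hence $\sum_ax_a^2=\frac{57}2$ and $\sum_ax_axx_a=(\frac{57}2-18)x$.
Using (\ref{eq:fierz}) for the first of the four terms, we find that they contribute
\[
\tfrac12p-12s,\qquad-\tfrac{21}2p,\qquad-\tfrac{21}2p,\qquad\tfrac{57}2p .
\]
Their sum is $8p-12s$. Therefore $x(1)y(1)\nu=s-p/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:voa} {\rm (2)}]
For $j\ge0$, every term of the normally ordered expansion of $\nu(j)$ has a non-negative mode as its right factor.
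Since $P$ is null, $\nu(j)\xi=0$. Thus $\nu\in K_2$.

Let $v\in K^0$, and put $S(z_1,z_2)=(z_1-z_2)^{3/2}\phi(z_1)\phi(z_2)$.
Then $S(z_1,z_2)v$ has no negative power of $z_2$.
By Lemma \ref{lem:rel} it is symmetric, so it is a power series in $z_1$ and $z_2$.
By the same lemma, $Y(t,z)v$ is the coefficient of $z_0^2$ in $S(z+z_0,z)v$.
Hence $t(j)v=0$ for $j\ge0$, and Lemma \ref{lem:sug} gives
\[
\nu(j)v=\sigma L_{j-1}v\qquad(j\ge0,\ v\in K^0).
\]
It remains to note that $50L_1\nu=\sum_a[Px_a,x_a]=0$ and $50L_2\nu=(\tr P)|0\rangle=190\sigma|0\rangle$.
\end{proof}

\subsection{Graded dimensions}

Write $L(h)$ for the irreducible Virasoro module $L(-3/5,h)$.
For $i=0,1$, set
\[
F_i=\sum_{k\equiv i\ (2)}\frac{q^{k(k+2)/4}}{(q)_k},\qquad
G_i=\sum_{k\equiv i\ (2)}\frac{q^{k^2/4}}{(q)_k},
\]
where $k\in\Z_+$.
We use the fermionic character formulas of this minimal model (see \cite{KKMM,JM}):
\begin{equation}\label{eq:fermionic}
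\begin{gathered}
\ch L(0)=F_0,\qquad \ch L(\tfrac34)=F_1,\\
\ch L(-\tfrac1{20})=q^{-1/20}G_0,\qquad \ch L(\tfrac15)=q^{-1/20}G_1 .
\end{gathered}
\end{equation}
We also use Kawasetsu's description of the solutions of (\ref{eq:mms}) as Ramond twisted characters \cite{Kaw1}, \cite[Section 4]{Kaw2}.
In our notation, it reads
\begin{equation}\label{eq:kaw}
\begin{aligned}
\chi&=q^{-19/60}(G_0\ch V+G_1\ch N),\\
\chi'&=q^{-4/15}(F_1\ch V+F_0\ch N).
\end{aligned}
\end{equation}

For $\delta\in D$, let $\cF(\delta)$ be $L(0)\oplus L(\frac34)$ if $\delta\in\Z$, and $L(-\frac1{20})\oplus L(\frac15)$ otherwise.
We shift its grading so that the lowest weight is $\delta$.
Then $\cF(\delta)$ is graded by $D$, and $\dim\cF(\delta)_\delta=1$.
Put $\epsilon_\Delta=1$ for $\Delta\in\Z$ and $\epsilon_\Delta=-1$ otherwise.
Define integers $a_\delta$ by the unitriangular system
\begin{equation}\label{eq:a}
\epsilon_\Delta\dim M_\Delta=\sum_{\delta\in D}a_\delta\dim\cF(\delta)_\Delta\qquad(\Delta\in D).
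\end{equation}

\begin{lem}\label{lem:key}
Let $\Delta\in D$, and let $d\ge1$ be an integer with $4\Delta<(d+1)^2+3$.
Then there is $\Pi\in\End(M_\Delta)\otimes\Lambda^{2d}$ such that
\[
\Pi(M_\Delta\otimes R)\subset K_\Delta,\qquad\Pi|_{K_\Delta}=\sigma^d,\qquad\tr\Pi=\epsilon_\Delta a_\Delta\sigma^d .
\]
\end{lem}

The proof is given in the next section.

\begin{proof}[Proof of Theorem \ref{thm:voa} {\rm (3)}]
By Lemma \ref{lem:key} with $d=14$, we have $\dim_\sigma K_\Delta=\epsilon_\Delta a_\Delta$ for $\Delta<57$.
Put $A=\sum_{\delta\in\Z}a_\delta q^\delta$ and $B=\sum_{\delta\notin\Z}a_\delta q^\delta$.
By (\ref{eq:fermionic}), the system (\ref{eq:a}) is
\begin{equation}\label{eq:system}
\ch V=AF_0+BG_1,\qquad-\ch N=AF_1+BG_0 .
\end{equation}
We compute its determinant by the $q$-binomial theorem:
\begin{align*}
F_0G_0-F_1G_1&=\sum_{n\ge0}\sum_{k=0}^{2n}(-1)^k\frac{q^{n^2+k(k+1)/2-nk}}{(q)_k(q)_{2n-k}}\\
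&=\sum_{n\ge0}\frac{q^{n^2}}{(q)_{2n}}\prod_{j=1}^{2n}(1-q^{j-n})=1 .
\end{align*}
The last equality holds because the factor with $j=n$ vanishes for $n\ge1$.
Hence $A=G_0\ch V+G_1\ch N$ and $-B=F_1\ch V+F_0\ch N$.
The assertion now follows from (\ref{eq:kaw}).
\end{proof}

\section{Proof of Lemma \ref{lem:key}}

We construct $\Pi$ in an abstract algebra of modes, which acts both on $M\otimes\Lambda$ and on the spaces $\cF(\delta)$.

\subsection{The algebra of modes}

A {\it word} from $\Delta$ to $\Delta'$ is a formal product $\phi_{r_1}\cdots\phi_{r_k}$ such that the numbers
\[
\Delta,\quad\Delta-r_k,\quad\Delta-r_k-r_{k-1},\quad\dots,\quad\Delta-r_k-\cdots-r_1=\Delta'
\]
lie alternately in $\Z_+$ and in $\frac34+\Z_+$, starting with either set.
A product which would pass through a negative weight is read as $0$.

Let $\sigma$ now be a variable.
Let $\cZ=\bigoplus\cZ(\Delta',\Delta)$ be the $\C[\sigma]$-algebra spanned by the words under concatenation, modulo the relations (\ref{eq:rel}) of the Appendix:
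\[
\sum_{j\ge0}(-1)^j\binom{1/2}{j}\bigl(\phi_{r-j}\phi_{s+j}+\phi_{s+1/2-j}\phi_{r-1/2+j}\bigr)=\epsilon_\Delta\,\sigma\,\delta_{r+s,0} .
\]
Here all the words start from $\Delta$, so the sum is finite.
The algebra is graded by $\deg\phi_r=1$ and $\deg\sigma=2$.
By Lemma \ref{lem:rel}, it acts on $M\otimes\Lambda$, and an element of degree $j$ acts with coefficients in $\Lambda^j$.
It also acts on each $\cF(\delta)$, with $\sigma=1$.

Call a word {\it increasing} if $r_1<\cdots<r_k$.
Such a word is a product $XY$, where $X$ has only negative modes and $Y$ has only positive modes.
The word $Y$ descends from $\Delta$ to some weight $\delta$, and $X$ ascends from $\delta$ to $\Delta'$.

\begin{lem}\label{lem:basis}
\begin{enumerate}
\item The increasing words span $\cZ$ over $\C[\sigma]$.
\item The increasing words from $\Delta$ to $\Delta'$ map to a basis of
\[
\bigoplus_{\delta\in D}\Hom\bigl(\cF(\delta)_\Delta,\cF(\delta)_{\Delta'}\bigr).
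\]
\item A homogeneous element of $\cZ(\Delta',\Delta)$ which acts as zero on every $\cF(\delta)$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Adjacent modes in a word differ by an element of $\frac12+\Z$.
Suppose that a word contains $\phi_r\phi_s$ with $r>s$.
In the relation with indices $r,s$, this product has coefficient $2$ if $r=s+\frac12$, and $1$ otherwise.
Every other product in the relation has a right factor $\phi_{s'}$ with $s'>s$, and so passes through a lower weight.
Thus each rewriting step either shortens the word or lowers the sum of the weights through which it passes. The process terminates.

(2) The $\cZ$-modules $\cF(\delta)$ are simple.
Indeed, a submodule is graded, because $\cZ$ contains the empty words.
By Lemma \ref{lem:rel}, each Virasoro mode acts on a given vector as a finite combination of products $\phi_r\phi_s$.
So a submodule is a sum of some of the two Virasoro summands, and $\phi(z)$ maps each summand non-trivially to the other.

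These modules are pairwise non-isomorphic, and their endomorphisms are scalars.
By the density theorem, $\cZ(\Delta',\Delta)$ maps onto the direct sum in (2).
By (1), it remains to count the increasing words.

Consider an increasing word of length $k$ in negative modes which starts from $\delta$.
If $\delta\in\Z$, the smallest possible values of $-r_k,-r_{k-1},\dots$ are $\frac34,\frac54,\dots$, with sum $k(k+2)/4$.
If $\delta\notin\Z$, they are $\frac14,\frac34,\dots$, with sum $k^2/4$.
All the other choices are obtained by adding a partition with at most $k$ parts.
By (\ref{eq:fermionic}), the number of such words from $\delta$ to $\Delta'$, of all lengths, is $\dim\cF(\delta)_{\Delta'}$.
Reversing the words and the signs of the modes, we see that there are $\dim\cF(\delta)_\Delta$ increasing words in positive modes from $\Delta$ to $\delta$.
So the number of increasing words equals the dimension of the direct sum.

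(3) By (1), a homogeneous element is a linear combination of increasing words, each multiplied by the power of $\sigma$ which its length prescribes.
Now apply (2).
\end{proof}

\begin{lem}\label{lem:cyc}
If $Z\in\cZ(\Delta,\Delta)$ is homogeneous of degree $2j$, then
\[
\epsilon_\Delta\tr_{M_\Delta}Z=\sigma^j\sum_{\delta\in D}a_\delta\tr_{\cF(\delta)_\Delta}Z\qquad\text{in }\Lambda .
\]
\end{lem}

\begin{proof}
We use induction on $\Delta$, and may assume that $Z$ is an increasing word.
For the empty word, the claim is (\ref{eq:a}).
Otherwise $Z=XY$, where $Y$ descends to a weight $\Delta_0<\Delta$.
The lengths of $X$ and $Y$ are both odd if $\epsilon_\Delta\neq\epsilon_{\Delta_0}$, and both even otherwise.
Since the $\xi^i$ anticommute,
\[
\epsilon_\Delta\tr_{M_\Delta}XY=\epsilon_{\Delta_0}\tr_{M_{\Delta_0}}YX .
\]
On each $\cF(\delta)$, the trace of $XY$ in weight $\Delta$ equals the trace of $YX$ in weight $\Delta_0$.
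The claim follows from the induction hypothesis for $YX$.
\end{proof}

\subsection{The projector}

\begin{proof}[Proof of Lemma \ref{lem:key}]
By the count above, an increasing word of length $k\ge2$ in negative modes ends at a weight which is at least
\[
\min\Bigl\{\frac{k(k+2)}4,\ \frac34+\frac{k^2}4\Bigr\}=\frac{k^2+3}4 .
\]
Since $4\Delta<(d+1)^2+3$, such a word ending at $\Delta$ has length at most $d$.
The same holds for an increasing word in positive modes starting from $\Delta$.
So every increasing word from $\Delta$ to $\Delta$ has even length at most $2d$.

By Lemma \ref{lem:basis} (2), a unique combination of these words acts as $1$ on the line $\cF(\Delta)_\Delta$, and as $0$ on $\cF(\delta)_\Delta$ for $\delta<\Delta$.
Multiplying its terms by powers of $\sigma$, we obtain a homogeneous element $\Pi\in\cZ(\Delta,\Delta)$ of degree $2d$.

For $r>0$, the homogeneous element $\phi_r\Pi$ acts as zero on every $\cF(\delta)$.
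By Lemma \ref{lem:basis} (3), it is zero.
Hence $\Pi$ maps $M_\Delta\otimes R$ into $K_\Delta$.

A non-empty increasing word from $\Delta$ to $\Delta$ has a positive mode as its right factor.
So it kills both $\cF(\Delta)_\Delta$ and $K_\Delta$.
Therefore the empty word has coefficient $\sigma^d$ in $\Pi$, and $\Pi=\sigma^d$ on $K_\Delta$.

Finally, Lemma \ref{lem:cyc} gives $\epsilon_\Delta\tr_{M_\Delta}\Pi=a_\Delta\sigma^d$.
\end{proof}

\section{Remarks}

\begin{rem}
The bound $d\le14$ in Definition \ref{dfn:dim} makes the dimension independent of the projector.
The projector of Section 4 is canonical, and its trace determines $a_\Delta$ as long as $d\le28$.
In this weaker sense, Theorem \ref{thm:voa} (3) holds for all $n\le210$.
\end{rem}

\begin{rem}
The equations (\ref{eq:system}) have the form of a branching rule for the pair $\lL\subset E_7$ at level one, with a coset of central charge $7-38/5=-3/5$.
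This gives a second reason for the appearance of $L(-3/5,0)$ in \cite{Kaw2}.
The formulas (\ref{eq:kaw}) are the inverse of this branching rule.
The first terms are
\begin{gather*}
56=57-1,\qquad133=190-57,\\
968=1102-190+57-1,\qquad1673=2831-1102-57+1 .
\end{gather*}
\end{rem}

\begin{rem}
A chord diagram with $n$ chords on a circle is a graph with $n+1$ loops, and (E2) implies the four-term relation.
So $\w$ defines weight systems for framed knots in all degrees $n\le27$.
They correspond to the adjoint representation at the point $h^\vee=24$ of the series.
\end{rem}

\begin{rem}
Proposition \ref{prop:w} and Lemma \ref{lem:trace} hold for every simple $\g\ne A_1$.
Thus the dimension and the trace forms of each intermediate Lie algebra are realized by a solution of the Jacobi relation on the graphs with at most $h^\vee-2$ loops.
For $\g=E_7$, the dimension is $99$ and the bound is $16$.
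\end{rem}

\section{Appendix. Fields of conformal weight $3/4$}

Let $(\mathcal{A},J)$ be $(V,N)$ or $(L(0),L(\frac34))$.
Then $J$ is a simple current of $\mathcal{A}$ with $J\boxtimes J=\mathcal{A}$.
Fix a non-zero intertwining operator $I$ from $J\times J$ to $\mathcal{A}$.
For $u,v\in J_{3/4}$, write
\[
I(u,z)v=\beta(u,v)z^{-3/2}|0\rangle+\cdots .
\]
In the first case, we take $\beta=\langle\cdot,\cdot\rangle$.
In the second, $J_{3/4}$ is a line, and we let $\xi$ denote a vector in it with $\beta(\xi,\xi)=1$ and put $\sigma=1$.
The Virasoro relations then give
\begin{equation}\label{eq:virope}
z^{3/2}I(\xi,z)\xi=|0\rangle-\tfrac52z^2L_{-2}|0\rangle+\cdots .
\end{equation}

Let $(X^0,X^1)$ be one of the pairs
\[
(V,N),\qquad\bigl(L(0),L(\tfrac34)\bigr),\qquad\bigl(L(\tfrac15),L(-\tfrac1{20})\bigr).
\]
Fusion with $J$ exchanges $X^0$ and $X^1$.
Let $\Phi$ be the sum of two non-zero intertwining operators, one in each direction.
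In all three cases, the modes of $\Phi(u,z)$ for $u\in J_{3/4}$ lower the weight by elements of $\frac14+\Z$ on $X^0$, and of $\frac34+\Z$ on $X^1$.
Put
\[
S_{u,v}(z_1,z_2)=(z_1-z_2)^{3/2}\Phi(u,z_1)\Phi(v,z_2).
\]

We use the commutativity and associativity of intertwining operators. They are proved in \cite{DL} for lattice vertex operator algebras and in \cite{H} for the minimal models.
All the fusion spaces involved here are one-dimensional, so they take the following form.
There are non-zero constants $\kappa_i$ and $\epsilon^{(i)}$ such that, on $X^i$,
\begin{equation}\label{eq:assoc}
\begin{aligned}
S_{u,v}(z_1,z_2)&=\kappa_i\,S_{v,u}(z_2,z_1),\\
S_{u,v}(z+z_0,z)&=\epsilon^{(i)}z_0^{3/2}\,Y(I(u,z_0)v,z).
\end{aligned}
\end{equation}
We scale $\Phi$ so that $\epsilon^{(0)}=1$.
For $(V,N)$, the choice made in Section 3 has this property, as one sees by applying both sides to $|0\rangle$.

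Put $\phi(z)=\Phi(\xi,z)$ and $S=S_{\xi,\xi}$.
For the Virasoro modules, the following relations are known (cf.\ \cite{FJM,JM,MR}).

\begin{lem}\label{lem:rel}
In all three cases, $S(z_1,z_2)$ is symmetric, and on $X^i$ we have
\[
S(z+z_0,z)=(-1)^iz_0^{3/2}\,Y(I(\xi,z_0)\xi,z).
\]
If $\phi_s$ is a mode on $X^i$ and $r\in s+\frac12+\Z$, then, on $X^i$,
\begin{equation}\label{eq:rel}
\sum_{j\ge0}(-1)^j\binom{1/2}{j}\bigl(\phi_{r-j}\phi_{s+j}+\phi_{s+1/2-j}\phi_{r-1/2+j}\bigr)=(-1)^i\sigma\,\delta_{r+s,0}.
\end{equation}
In the Virasoro cases, the Virasoro field on $X^i$ is a non-zero multiple of the coefficient of $z_0^2$ in $S(z+z_0,z)$.
\end{lem}

\begin{proof}
By (\ref{eq:assoc}), $S_{u,v}(z,z)=\epsilon^{(i)}\beta(u,v)$.
So $\kappa_i=1$ in the Virasoro cases, and $\kappa_i=-1$ for $(V,N)$, where $\beta$ is skew.
In the latter case, this sign cancels against $\xi^j\xi^k=-\xi^k\xi^j$.
Thus $S$ is symmetric in all cases, and $S(z,z)=\epsilon^{(i)}\sigma$ on $X^i$.

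It follows that
\[
T(z_1,z_2,z_3)=\prod_{j<k}(z_j-z_k)^{3/2}\,\phi(z_1)\phi(z_2)\phi(z_3)
\]
is symmetric. On $X^0$ we have
\begin{align*}
T(z,z,z')&=\epsilon^{(1)}\sigma(z-z')^3\phi(z'),\\
T(z',z,z)&=\epsilon^{(0)}\sigma(z'-z)^3\phi(z').
\end{align*}
Since $\sigma\phi(z')\ne0$, we get $\epsilon^{(1)}=-1$.

Next, the symmetry of $S$ gives
\begin{multline*}
(z_1-z_2)^{1/2}\phi(z_1)\phi(z_2)+(z_2-z_1)^{1/2}\phi(z_2)\phi(z_1)\\
=S(z_1,z_2)\sum_{n\in\Z}z_1^{-n-1}z_2^n .
\end{multline*}
Take the coefficient of $z_1^{-r-1/4}z_2^{-s-3/4}$.
On the left we obtain the left side of (\ref{eq:rel}).
On the right we obtain the coefficient of $z^{-r-s}$ in $S(z,z)=(-1)^i\sigma$.
The last assertion follows from (\ref{eq:virope}).
\end{proof}

\end{document}
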